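\documentclass[11pt]{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\textrm{OPT}}
\newcommand{\fifo}{\textbf{FIFO}}
\newcommand{\lf}{\textbf{LF}}
\newcommand{\rlf}{\textbf{RLF}}
\newcommand{\ssfw}{\textbf{SSF-W}}

\begin{document}

\title{A Short Analysis of Maximum Delay Factor and\\ Weighted Response Time in Broadcast Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit online pull-based broadcast scheduling, where one transmission of a page satisfies every request waiting for it. Chekuri, Im and Moseley proved that maximum delay factor, maximum weighted response time and maximum weighted delay factor admit $O(1/\eps^2)$-competitive algorithms, with speed $1+\eps$ for unit-sized pages and $2+\eps$ for arbitrary pages. We give a simpler proof.
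\begin{itemize}
\item One rule covers every case: round the weighted waiting times down to powers of a constant, and serve the \emph{newest} request among those with the largest rounded value. The analysis is a single comparison of work within the lifetime of one request.
\item The charging lemma in this proof also gives a short direct proof that FIFO is $2$-competitive for maximum response time with arbitrary page sizes.
\end{itemize}
\end{abstract}

\section{Introduction}

In pull-based broadcast scheduling a server stores a set of pages, and requests for them arrive online. A transmission of a page is heard by all clients waiting for it. An online server can therefore waste work by sending a page many times where an offline server would wait and send it once. We use the sequential model, in which a client must receive its page in order from the beginning.

The most basic objective considered here is the maximum response time. Bartal and Muthukrishnan \cite{BM} stated that $\fifo$ (first-in first-out) is $2$-competitive for it. Chang et al.\ \cite{CEGK} proved this for unit-sized pages, and Chekuri, Im and Moseley proved it in general.

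\begin{theorem}[\cite{CIM09}]\label{thm:fifo}
For arbitrary page sizes, the maximum response time of $\fifo$ is at most twice the optimum.
\end{theorem}

\noindent{\bf Weights and Delay Factors:}
Let request $j$ have arrival time $a_j$, finish time $f_j$, weight $w_j$ and slack $S_j>0$ (its deadline minus $a_j$). Its \emph{weighted response time} is $w_j(f_j-a_j)$. Its \emph{delay factor} is $\max\{1,(f_j-a_j)/S_j\}$, and its \emph{weighted delay factor} is $w_j$ times that. No constant competitive ratio is possible for maximum delay factor at speed $1$ \cite{CM}, so the online server is given more speed than the optimum \cite{KP}. Chekuri and Moseley \cite{CM} introduced the algorithm $\ssfw$ (shortest slack first with waiting) and obtained the ratio $O(1/\eps^2)$ with speed $2+\eps$ for unit-sized pages and $4+\eps$ in general. The main theorem of \cite{CIM09}, which is our subject, lowers these speeds.

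\begin{theorem}[\cite{CIM09}]\label{thm:main}
Let $0<\eps\le1$. Each of maximum delay factor, maximum weighted response time and maximum weighted delay factor has an $O(1/\eps^2)$-competitive online algorithm that uses speed $1+\eps$ and no preemption on unit-sized pages, and one that uses speed $2+\eps$ on pages of arbitrary sizes.
\end{theorem}

We prove Theorem~\ref{thm:main} with a different algorithm. The greedy rule $\lf$ serves the request with the largest weighted waiting time, and it is not $O(1)$-competitive at any constant speed \cite{CIM09}. We round the weighted waiting times and break the resulting ties in favor of the latest arrival. Suppose that a request $q$ is the first to wait far too long. Because of the rounding, during most of $q$'s wait the server selects only requests that the optimum has already finished. Because of the tie-breaking, these requests arrived no earlier than $q$. So the optimum also served them while $q$ was waiting, and it is too slow to have done so.

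\medskip
\noindent{\bf Other Related Work:}
The observation that the optimum cannot merge transmissions made for sufficiently old requests is from \cite{CM,CIM09}; Lemma~\ref{lem:late} is a form of it. Sending pages cyclically at the cost of a factor $2$ in speed is an idea of Edmonds and Pruhs \cite{EP03}. Preferring recent arrivals is familiar from work on \emph{average} response time, in LAPS \cite{EP09} and especially in the broadcast algorithm LA-W of Im and Moseley \cite{IM}, which combines that preference with waiting. Our rounding is a memoryless version of the standard geometric guessing of the optimum. What we contribute is the combination of these ideas and the proof it permits.

The journal version \cite{CIM12} of \cite{CIM09} also gives $(1+\eps)$-speed algorithms and, as we recall it, covers arbitrary page sizes at that speed. We obtain this strengthening too, at the end of Section~\ref{sec:varying}, and do not claim the bound as new. Numbered references below are to the arXiv version of \cite{CIM09}.

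\medskip
\noindent{\bf Organization:}
Section~\ref{sec:fifo} proves the charging lemma and Theorem~\ref{thm:fifo}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, using only the lemma from Section~\ref{sec:fifo}. No outside result is used.

\medskip
\noindent{\bf Notation:}
The request sequence is finite, and $\ell_j$ is the size of the page that $j$ asks for. When a transmission completes, it satisfies the requests for its page that arrived no later than its start. As in \cite{CIM09}, transmissions may be interrupted and resumed when sizes differ. Request $j$ is \emph{pending} at time $t$ if $a_j\le t<f_j$, where $f_j$ refers to the online schedule.

We fix an optimal speed-$1$ schedule $\opt$ and write $\rho^*$ for its maximum weighted response time; for Theorem~\ref{thm:fifo} all weights are $1$. Let $b_j\ge a_j$ be the start of the transmission that satisfies $j$ in $\opt$. We say that $\opt$ serves $j$ \emph{within} an interval if this whole transmission lies in the interval. The length of an interval $H$ is $|H|$.

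\section{Minimizing the Maximum Response Time}\label{sec:fifo}

Our servers \emph{select} a pending request and work on its page, and they idle only when nothing is pending. A \emph{non-preemptive} server selects whenever it is free and sends the whole page. A \emph{cyclic} server selects at every instant. It sends each page from the point where that page last stopped, returning to the beginning on reaching the end. In either case, work done for $j$ is \emph{late} if it results from a selection of $j$ at time $b_j$ or later.

\begin{lemma}\label{lem:late}
Let $H$ be an interval. The total late work done for requests that $\opt$ serves within $H$ is at most $|H|$ on a non-preemptive server, and at most $2|H|$ on a cyclic server.
\end{lemma}

\begin{proof}
Consider a transmission of $\opt$ that starts at time $b$ and sends a page $p$ of size $\ell$. The requests it satisfies have all arrived by $b$. Hence the first full copy of $p$ that the online server starts at or after $b$ leaves none of them pending. On a non-preemptive server they therefore receive at most $\ell$ late work in total. On a cyclic server they receive at most $2\ell$, since any $2\ell$ consecutive units of $p$ contain a full copy. Now sum over the transmissions of $\opt$ that lie in $H$, whose sizes total at most $|H|$.
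\end{proof}

$\fifo$ is the non-preemptive speed-$1$ server that selects a pending request with the earliest arrival.

\begin{proof}[Proof of Theorem~\ref{thm:fifo}]
Number the selected requests $1,2,\dots$ in order and let $s_i$ be the time at which $i$ is selected. Then $a_1\le a_2\le\cdots$. Since $n$ is an oldest request satisfied by the $n$th transmission, it suffices to show that $f_n\le a_n+2\rho^*$ for each $n$.

Let $m\le n$ be the largest index with $s_m\le b_m$; one exists because $s_1=a_1$. Then $f_m\le b_m+\ell_m\le a_m+\rho^*$. For $m<i\le n$ we have $s_i>b_i\ge a_i$, so the $i$th transmission is late and follows its predecessor without idle time. $\opt$ serves these requests within $[a_m,a_n+\rho^*]$, so Lemma~\ref{lem:late} gives $f_n-f_m\le a_n+\rho^*-a_m$. Adding the two bounds completes the proof.
\end{proof}

This is the volume argument of \cite{CIM09} in direct form. Choosing $m$ by comparison with $\opt$ makes their separate lemma on arrival times unnecessary.

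\section{Minimizing Maximum Weighted Response Time and Delay Factor}\label{sec:main}

We work with weighted response time and deduce the other objectives in Section~\ref{sec:delay}. Let $c=1+3/\eps$. The \emph{level} of a pending request $j$ at time $t$ is $w_j(t-a_j)$ rounded down to a power $c^k$ with $k\in\mathbb{Z}$. The level is instead $0$ if $w_j=0$ or $t-a_j<\ell_j$; the latter convention only serves to keep the number of level changes finite. We call the following rule $\rlf$, for rounded $\lf$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\begin{center}\textbf{Algorithm}: \rlf\end{center}
Among the pending requests of highest level, select the one that arrived last. Break any remaining tie by a fixed order.
\end{minipage}}
\end{center}

We may assume $\rho^*>0$, as otherwise all weights are zero. The next lemma depends only on the selection rule.

\begin{lemma}\label{lem:window}
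Let $\theta\ge\rho^*$ be a power of $c$, and suppose that some weighted response time under $\rlf$ exceeds $c\theta$. Then there are a request $q$ and a number $D\ge\ell_q$ such that the server is busy throughout
\[
I=[a_q+D,\;a_q+cD),
\]
and every request selected during $I$ has level $\theta$ and arrived no earlier than $a_q$.
\end{lemma}

\begin{proof}
Let $q$ be the first request to reach weighted waiting time $c\theta$ while still pending, and let $D=\theta/w_q$. Then $D\ge\ell_q$, because $w_q\ell_q\le\rho^*\le\theta$. Throughout $I$ the request $q$ is pending and has level $\theta$. By the choice of $q$, no pending request has a higher level before time $a_q+cD$. So during $I$ the rule selects a request of level $\theta$ that is at least as recent as $q$.
\end{proof}

\subsection{Unit Sized and Varying Sized Pages}\label{sec:both}

\begin{lemma}\label{lem:ratio}
The maximum weighted response time of $\rlf$ is at most $c^2\rho^*$ in each of the following settings:
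\begin{itemize}
\item[(a)] unit-sized pages and a non-preemptive server of speed $1+\eps$;
\item[(b)] arbitrary pages and a cyclic server of speed $2+\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta$ be the power of $c$ with $\rho^*\le\theta<c\rho^*$. If the claim fails, some weighted response time exceeds $c\theta$, and Lemma~\ref{lem:window} provides $q$, $D$ and $I$.

Let $j$ be selected at a time $t\in I$. Since $w_j(t-a_j)\ge\theta\ge\rho^*$, $\opt$ has finished $j$ by time $t$, so the resulting work is late. Since $a_j\ge a_q$, $\opt$ serves $j$ within $H=[a_q,a_q+cD]$. Thus Lemma~\ref{lem:late}, with $|H|=cD$, bounds all the work done during $I$, except in case (a) for one transmission already under way when $I$ begins, whose size is $1\le D$. As $|I|=(c-1)D$, we obtain
\[
\text{(a)}\quad(1+\eps)(c-1)D\le cD+D,
\qquad\qquad
\text{(b)}\quad(2+\eps)(c-1)D\le 2cD.
\]
Each inequality says that $c\le1+2/\eps$, a contradiction.
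\end{proof}

It is worth seeing which steps of the earlier proofs have gone. $\ssfw$ prefers small slack, so requests that arrived long before $q$ can delay it. The analysis in \cite{CM} uses an interval like our $I$ and pays for these requests with an extra unit of speed. The analysis in \cite{CIM09} avoids that loss by extending the interval backwards as far as conditions on slack and delay factor allow. It must then bound the length of this interval and the arrival times of the requests served in it, while the waiting threshold of $\ssfw$ moves (Lemmas 3.2 and 3.3 there). Varying sizes take a second round of four lemmas, which separates the requests started before the interval from those started inside it. Under $\rlf$ the threshold $\theta$ is fixed and no request older than $q$ is selected in $I$, so none of these steps arises.

\subsection{Delay Factor and Weighted Delay Factor}\label{sec:delay}

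\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:ratio} gives the ratio $c^2\le16/\eps^2$ for weighted response time. The maximum weighted delay factor of any schedule equals
\[
\max\Big\{\max_j w_j,\ \max_j\frac{w_j}{S_j}(f_j-a_j)\Big\}.
\]
The first term does not depend on the schedule. Running $\rlf$ with weights $w_j/S_j$ keeps the second term within a factor $c^2$ of its minimum, and hence does the same for the whole expression. Delay factor is the case in which all $w_j=1$.
\end{proof}

\subsection{Varying Sized Pages with Less Speed}\label{sec:varying}

Theorem~\ref{thm:main} is now proved. We add that the same selection rule needs only speed $1+\eps$ for arbitrary pages if cyclic transmission is replaced by restarts.

The \emph{restarting} server selects at every instant and keeps at most one unfinished transmission of each page. A transmission started at time $\tau$ for request $j$ has \emph{owner} $j$ and \emph{midpoint} $\mu=(a_j+\tau)/2$. When request $i$ is selected, the server continues the unfinished transmission of its page if there is one with midpoint at least $a_i$. Otherwise it starts that page afresh for $i$. Whenever the highest level among pending requests changes, all unfinished transmissions are abandoned.

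\begin{lemma}
For arbitrary pages and a restarting server of speed $1+\eps$, the maximum weighted response time of $\rlf$ is at most $2c^2\rho^*$.
\end{lemma}

\begin{proof}
Suppose not. Let $\theta$ be the power of $c$ with $2\rho^*\le\theta<2c\rho^*$, and take $q$, $D$ and $I$ from Lemma~\ref{lem:window}. Let $E\supseteq I$ be the maximal interval on which the highest level is $\theta$. Every transmission that receives work in $I$ was started in $E$.

To a transmission started at $\tau\in E$, with owner $j$ and midpoint $\mu$, assign the interval $[a_j,\mu]$. $\opt$ serves $j$ within this interval, since $w_j(\mu-a_j)\ge\theta/2\ge\rho^*$. The intervals assigned to one page are disjoint. Indeed, the owner of the next transmission of that page in $E$ arrived after $\tau\ge\mu$ if the present one was completed, and after $\mu$ if it was abandoned.

Now suppose that this transmission receives work in $I$. If $\tau\in I$, then $a_j\ge a_q$. Otherwise $\tau<a_q+D$ and some request $i$ selected in $I$ continues it, so $\mu\ge a_i\ge a_q$ and $a_j=2\mu-\tau\ge a_q-D$. In both cases $[a_j,\mu]\subseteq[a_q-D,a_q+cD]$. The transmissions that receive work in $I$ thus correspond to distinct transmissions of the same pages by $\opt$, all lying in an interval of length $(c+1)D$. Hence $(1+\eps)(c-1)D\le(c+1)D$, which again gives the contradiction $c\le1+2/\eps$.
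\end{proof}

\section{Conclusion}

Rounding the priorities of $\lf$ and favoring the latest arrival reduce all the cases of Theorem~\ref{thm:main} to one comparison of work. Like $\ssfw$, the rule uses $\eps$ to set its parameter, so it does not answer the question in \cite{CM,CIM09} of whether that knowledge is needed. One of the two factors $c$ in our ratio comes only from rounding $\rho^*$ up to a power of $c$. It would be interesting to find an equally simple rule with ratio $O(1/\eps)$.

\end{document}
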